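\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\card}{card}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{An elementary proof of altered local uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Temkin says that, after a finite extension of the ground field, every compact quasi-smooth strictly analytic space has a quasi-\'etale covering by an affinoid space with a strictly semistable model. We give a short proof that uses no form of semistable reduction, not even for curves. Its core is a dimension count over a spherically complete field.
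\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be a complete non-archimedean field and $X$ a compact quasi-smooth strictly $k$-analytic space. Temkin proved in \cite[Theorem~3.4.1]{Tem17} that, for some finite extension $l/k$, the space $X\otimes_kl$ is the image of a quasi-\'etale morphism from an affinoid space with a strictly semistable model. The discretely valued case is due to Hartl \cite{Hartl}.

Temkin's proof rests on the stable modification theorem for relative curves \cite{Tem10,Tem11}. It also uses Raynaud--Gruson flattening, Elkik's algebraization theorem, and the subdivision theorem of Knudsen--Mumford--Waterman. Zavyalov's equivariant variant \cite{Zav} follows the same route. We prove the theorem without any of these results, and with $l/k$ Galois; see Theorem~\ref{main}. We quote only textbook material: basic valuation theory, the existence of saturated models, regular subdivision of a rational cone, and generalities on affinoid and adic spaces.

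\subsection{The method}
The adic space of $X$ is quasi-compact, so we can treat one valuation at a time. After an approximation, the problem is to find coordinates on a separably closed valued field in which finitely many given elements become monomials times units. An easy induction reduces this to a statement in transcendence degree one: a valued function field over a separably closed field $E$, with no residue extension, lies in the henselization of some $E(s)$.

This is where wild ramification enters, and the hard case is that of immediate extensions, such as points of type 4. Over a spherically complete field that case does not occur, and the statement follows by counting the vectors of an orthogonal basis. The main observation is that the general case reduces to this one. We enlarge $E$ inside an elementary extension of the \emph{pair} of fields, and then the coordinate $s$ found there descends for formal reasons.

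The monomial coordinates give a chart that is formally \'etale over the domain of a torus defined by a polytope. Semistability is arranged only once, after the induction, by covering this polytope with simplices.

\begin{rem}
(i) Combining local uniformization with compactness goes back to Zariski, and the induction through henselizations of rational function fields is the method of Knaf and Kuhlmann \cite{KK}. The idea of letting the simplices overlap is Temkin's \cite[Remark~1.1.1(ii)]{Tem17}.

(ii) The statements of Proposition~\ref{count} and Theorem~\ref{curve} are known. They are forms of Kuhlmann's stability and henselian rationality theorems \cite{Ku10,Ku19}; see also \cite{Tem10}. Model-theoretic proofs of those theorems, based on stable completions, appear in \cite[Appendix]{DHLY} and in recent work of Ducros and Loeser \cite{DL}. We use none of these results. Our count is in the tradition of the comparison of linear systems with their reductions, as in \cite{GMP}. Passing to a spherically complete field is a familiar device, see for instance \cite{HL}, and our way of doing it is the model-theoretic construction of an heir.

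(iii) Temkin derives his theorem from a version for schemes \cite[Theorem~2.5.2]{Tem17}. We bypass that version and do not reprove it.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{algsec} concerns valued fields and ends with the monomialization result, Theorem~\ref{monom}. Section~\ref{ansec} turns it into analytic charts and proves Theorem~\ref{main}, together with its rigid and formal versions.

\section{The case of valued fields}\label{algsec}

\subsection{Conventions}

\subsubsection{Valued fields}\label{valsec}
In this section valuations are non-trivial, multiplicative and of arbitrary rank. We write $K^\circ$, $\widetilde K$, $K^h$, $K^s$, $K^a$ for the valuation ring, residue field, henselization, separable closure and algebraic closure of $K$. Henselizations of subfields of a separably closed valued field are taken inside that field.

We use the following standard facts; a general reference is \cite{EP}. The extension $K^h/K$ is separable and immediate, and $(K^h)^\circ$ is the henselization of the local ring $K^\circ$. If $F/K$ is finite and $F_j$ denotes $F$ with the $j$-th extension of the valuation, then
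\begin{equation}\label{fund}
[F:K]=\sum_j[F_j^h:K^h],\qquad [F_j^h:K^h]\ge e_j:=(|F_j^\times|:|K^\times|).
\end{equation}
A separably closed valued field $K$ is dense in $K^a$, since in characteristic $p$ one can approximate $a^{1/p^n}$ by a root of $x^{p^n}-\varepsilon x-a$ with $\varepsilon\neq0$ small. In particular, $|K^\times|$ is divisible and $\widetilde K$ is algebraically closed.

\subsubsection{Simple zeros}
Let $L$ be a separably closed valued field and $R\subseteq L^\circ$ a subring. For a system $P=(P_1,\dots,P_m)$ in $R[W_1,\dots,W_m]$ put $J_P=\det(\partial P_i/\partial W_j)$. A \emph{simple zero} of $P$ is a tuple $w\in(L^\circ)^m$ with $P(w)=0$ and $|J_P(w)|=1$. Let $R^\sharp$ be the set of all coordinates of simple zeros of such systems.

Concatenating systems gives block triangular Jacobian matrices. This shows that any finitely many elements of $R^\sharp$ are coordinates of one simple zero, that $R^\sharp$ is a ring containing $R$, and that $(R^\sharp)^\sharp=R^\sharp$. The equation $uW=1$ shows that every $u\in R^\sharp$ with $|u|=1$ is a unit of $R^\sharp$.

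If $K\subseteq L$ is a subfield with $\widetilde K=\widetilde L$, then $(K^\circ)^\sharp=(K^h)^\circ$. One inclusion is Hensel's lemma. The other holds because $(K^h)^\circ$ is a filtered colimit of \'etale $K^\circ$-algebras, each of which has the form $K^\circ[W]/(P)$ with $J_P$ invertible. Since $K^h/K$ is immediate, we get
\begin{equation}\label{hens}
K^h=\{gu:\ g\in K,\ u\in(K^\circ)^\sharp,\ |u|=1\}.
\end{equation}

\subsection{Spherically complete ground fields}
A valued field $M$ is \emph{spherically complete} if every chain of closed balls with radii in $|M^\times|$ has a common point. We recall the proof of a well-known lemma, cf.\ \cite{Baur}.

\begin{lem}\label{orth}
Let $M$ be spherically complete, and let $V$ be a finite-dimensional $M$-vector space with an ultrametric norm whose non-zero values lie in an ordered group $G\supseteq|M^\times|$. Then every vector has a nearest point in every subspace, and $V$ has an orthogonal basis, that is, a basis with $\|\sum c_iv_i\|=\max|c_i|\,\|v_i\|$.
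\end{lem}
\begin{proof}
Chains of balls in $M$ with radii in $G$ also have common points. Indeed, if $B'\subsetneq B$ are two such balls, $a'\in B'$ and $a\in B\setminus B'$, then the ball with center $a'$ and radius $|a-a'|\in|M^\times|$ lies between them.

Suppose that a subspace $W$ has an orthogonal basis and $v\notin W$. For $w\in W$ the sets
$$\{w'\in W:\|v-w'\|\le\|v-w\|\}=\{w'\in W:\|w'-w\|\le\|v-w\|\}$$
form a chain, and in coordinates each is a product of balls. So they have a common point $w_0$, which is a nearest point to $v$. Adding $v-w_0$ to the basis gives an orthogonal basis of $W+Mv$. Both claims follow by induction on the dimension.
\end{proof}

\begin{prop}\label{count}
Let $M$ be algebraically closed and spherically complete, with value group $\Gamma$. Let $F/M$ be a finitely generated extension of valued fields of transcendence degree one with $\widetilde F=\widetilde M$. Then $|F^\times|/\Gamma$ is infinite cyclic, and $F^h=M(s)^h$ for every $s\in F$ whose value generates this group.
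\end{prop}
\begin{proof}
Take $t\in F\setminus M$ and a nearest point $a\in M$. If $|t-a|=|b|$ with $b\in M$, then lifting the residue of $(t-a)/b$ to $c\in M$ gives a nearer point $a+bc$. Hence $|t-a|\notin\Gamma$. Since $\Gamma$ is divisible, the non-zero terms of a polynomial in $t-a$ have distinct values, so $|M(t)^\times|=\Gamma\times|t-a|^\Z$. Thus the torsion-free group $|F^\times|/\Gamma$ contains $\Z$ with finite index, and is infinite cyclic.

Put $K=M(s)$ and $n=[F:K]$. Let $|\ |_1,\dots,|\ |_m$ be the extensions to $F$ of the valuation of $K$, the first being the given one. They all have residue field $\widetilde M$. Their value groups are the subgroups $\Gamma\times|s|^{\Z/e_j}$ of $\Gamma\times|s|^\Q$, and $e_1=1$. By \eqref{fund}, it suffices to prove that $n\le\sum_je_j$.

For $f\in F$ let $c_1,\dots,c_n\in K$ be the coefficients of its characteristic polynomial $x^n+c_1x^{n-1}+\dots+c_n$. The norm $\|f\|=\max_j|f|_j$ is the largest value of a root of this polynomial, so
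$$\|f\|=\max_i|c_i|^{1/i}.$$
Represent $F$ by $n\times n$ matrices over $K$ through the regular representation. Clearing denominators, choose a $K$-basis $b_1,\dots,b_n$ of $F$ whose matrices have entries in $M[s]$, say of degree at most $N_0$. The $M$-vector space
$$V_N=\Big\{\sum p_ib_i:\ p_i\in M[s],\ \deg p_i<N\Big\}$$
has dimension $nN$. For $0\neq f\in V_N$, each $c_i$ is a polynomial in $s$ of degree at most $i(N+N_0)$. Hence $\|f\|\in\Gamma\cdot|s|^q$ for a rational number $q\in[0,N+N_0]$.

Choose an orthogonal basis of $V_N$, scaled so that each norm is of the form $|s|^q$. The basis vectors of a given norm $|s|^q$ have $\widetilde M$-linearly independent images in
$$\bigoplus_j\ \{f\in F:|f|_j\le|s|^q\}\big/\{f\in F:|f|_j<|s|^q\}.$$
The $j$-th summand has dimension one if $e_jq\in\Z$, and is zero otherwise. Summing over $q$ gives
$$nN\le\sum_j\big(e_j(N+N_0)+1\big).$$
Divide by $N$ and let $N\to\infty$.
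\end{proof}

\subsection{Transcendence degree one}

\begin{theor}\label{curve}
Let $E\subset L$ be separably closed valued fields such that $L=E(t)^s$ with $t$ transcendental over $E$, $\widetilde L=\widetilde E$, and $\Gamma=|E^\times|$ is cofinal in $|L^\times|$. Then every finite set $\Sigma\subset L$ is contained in $E(s)^h$ for some $s\in L$.
\end{theor}
\begin{proof}
Step 1. {\em The case when $t$ lies in the closure of $E$.} Then $E$ is dense in $E(t)$. Given $f\in L$, approximate its minimal polynomial over $E(t)$ by monic polynomials $P\in E[x]$ of the same degree. The value $|P(f)|$ becomes arbitrarily small, so $f$ is arbitrarily close to elements of $E^a$, and hence to elements of $E$. By Krasner's lemma $f\in E(t)^h$, so $s=t$ works.

From now on we assume that there is $\gamma\in\Gamma$ with $|t-a|\ge\gamma$ for all $a\in E$.

Step 2. {\em Enlarging $E$.} Regard $(L,E)$ as a field with predicates for $L^\circ$ and $E$. Take a $\kappa$-saturated elementary extension $(L^*,E^*)$ with $\kappa>\card\Gamma$, see \cite[\S5.1]{CK}. We use only two of its properties:
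\begin{itemize}
\item[(a)] A first-order statement with parameters in $L$ holds in $(L^*,E^*)$ if and only if it holds in $(L,E)$.
\item[(b)] Any chain of at most $\card\Gamma$ closed balls in $E^*$ has a common point.
\end{itemize}
By (a), the fields $E^*\subset L^*$ are separably closed and have the same residue field, $t$ is transcendental over $E^*$, and $|t-a|\ge\gamma$ for all $a\in E^*$. We work inside $(L^*)^a$.

By Zorn's lemma there is a field $E\subseteq E'\subseteq E^*$ that is maximal among those with value group $\Gamma$. Algebraic extensions do not change the divisible group $\Gamma$, so $E'$ is separably closed. Thus $M=(E')^a$ is purely inseparable over $E'$, and $E'$ is dense in $M$. Moreover,
\begin{equation}\label{max}
\text{for each $c\in E^*$ there is $a\in M$ with $|c-a|\notin\Gamma$.}
\end{equation}
For $c\in E'$ take $a=c$. Otherwise, by maximality, some polynomial in $c$ over $E'$ has a non-zero value outside $\Gamma$, and so does one of its linear factors.

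Step 3. {\em $M$ is spherically complete and has the same residue field as $(L^*)^a$.} A chain of closed balls in $M$ has at most $\card\Gamma$ members, and we can choose their centers in $E'$. By (b), the balls in $E^*$ with the same centers and radii have a common point $c$. Take $a$ as in \eqref{max}. If $a$ lay outside one of the balls, with center $b$, we would have $|c-a|=|b-a|\in\Gamma$. So $a$ lies in all of them.

Next let $c\in E^*$ with $|c|=1$, and take $a$ as in \eqref{max}. Then $|c-a|\neq\max(1,|a|)$, which forces $|c-a|<1$. So $\widetilde M$ is the residue field of $E^*$, which is that of $L^*$ and of $(L^*)^a$.

Step 4. {\em There is $s\in L^*$ with $\Sigma\subset E'(s)^h$.} Put $F'=E'(t,\Sigma)$ and $F=M(t,\Sigma)$. By density, $\gamma\le|t-a|\le\max(|t|,|a|)$ for all $a\in M$. Hence $\Gamma$ is cofinal in $|M(t)^\times|$, and therefore in $|F^\times|$. As $F'$ spans $F$ over $M$, it follows that $F'$ is dense in $F$. We may therefore apply Proposition~\ref{count} with $s\in F'$, and obtain $F\subset M(s)^h$.

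In particular $F/M(s)$ is separable. Both $\Omega_{F'/E'}$ and $\Omega_{F/M}$ have basis $dt$, so $ds\ne0$ in both, and $F'/E'(s)$ is separable too. But $M(s)^h=M\cdot E'(s)^h$ is purely inseparable over $E'(s)^h$. Hence $F'\subset E'(s)^h$.

Step 5. {\em Return to $(L,E)$.} By \eqref{hens}, there are a system $P$ over $E'(s)^\circ$ and a simple zero $w$ of $P$ in $L^*$ such that each $f\in\Sigma$ equals $g_fw_{i(f)}$, with $g_f\in E'(s)$ and $|w_{i(f)}|=1$. Write the $g_f$ and the coefficients of $P$ as ratios of polynomials in $s$ with coefficients in $E'\subseteq E^*$. Fix all the degrees, the indices $i(f)$ and the size of the system. The existence of $s$ and $w$ in $L^*$ and of coefficients in $E^*$ with these properties, the denominators being non-zero, is a first-order statement with parameters $\Sigma$. By (a) it holds in $(L,E)$. By \eqref{hens} again, $\Sigma\subset E(s)^h$ for the resulting $s\in L$.
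\end{proof}

\subsection{Monomialization}
Let $k_0\subseteq L$ be separably closed valued fields with the same residue field, such that $|k_0^\times|$ is cofinal in $|L^\times|$. Given $s=(s_1,\dots,s_d)\in(L^\times)^d$, an \emph{$s$-monomial} is an element $cs^\nu$ with $c\in k_0^\times$ and $\nu\in\Z^d$. Let $R_s$ be the ring of finite sums of $s$-monomials of value at most $1$. Let $G_s\subseteq L^\times$ be the group of products $\mu u$, where $\mu$ is an $s$-monomial, $u\in R_s^\sharp$ and $|u|=1$. Note that $G_s\cap L^\circ\subset R_s^\sharp$.

\begin{theor}\label{monom}
Suppose that $t=(t_1,\dots,t_d)$ is a separating transcendence basis of $L/k_0$, and let $\Sigma\subset L^\times$ be finite. Then there is a separating transcendence basis $s$ such that $G_s$ contains $\Sigma$ and $\det(\partial t_i/\partial s_j)$.
\end{theor}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put $E=k_0(t_1,\dots,t_{d-1})^s$. By Theorem~\ref{curve} there is $z\in L$ such that $\Sigma\cup\{t_d\}\subset K^h$, where $K=E(z)$. Then $z$ is a separating transcendence basis of $L/E$. So $\delta=dt_d/dz$ is non-zero, and it lies in $K^h$ because $K^h/K$ is separable algebraic.

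Write each element of $\Sigma\cup\{\delta\}$ as $gu$, as in \eqref{hens}, and choose a system over $K^\circ$ with a simple zero containing all the $u$'s. Let $H\subset E[z]$ be a finite set of numerators and denominators for the $g$'s and for the non-zero coefficients of this system. Since $(R_s^\sharp)^\sharp=R_s^\sharp$, any group $G_s$ that contains $H$ also contains $\Sigma\cup\{\delta\}$.

Choose $a\in E$ such that $|z-a|\le|z-\alpha|$ for every root $\alpha\in E^a$ of every $h\in H$. This is possible because we can approximate a root nearest to $z$ by an element of $E$. Put $s_d=z-a$. Both $|s_d|$ and $|a-\alpha|$ are at most $|z-\alpha|$. Therefore, in the expansion
$$h=b\prod_\alpha\big(s_d+(a-\alpha)\big)=\sum_jb_js_d^j\qquad(b,b_j\in E),$$
all terms satisfy $|b_js_d^j|\le|h|$. Equality must hold for some index $j_0$.

Apply the induction hypothesis to $E$, the basis $t_1,\dots,t_{d-1}$, and the non-zero $b_j$ of all $h\in H$. This gives $s_1,\dots,s_{d-1}\in E$, and $s=(s_1,\dots,s_d)$ is a separating transcendence basis of $L/k_0$. The non-zero ratios $b_js_d^j/(b_{j_0}s_d^{j_0})$ lie in $G_s\cap L^\circ\subset R_s^\sharp$, and their sum has value $1$. Hence $h\in G_s$, and so $\Sigma\cup\{\delta\}\subset G_s$. Finally, $\partial/\partial s_d$ is the $E$-derivation $d/dz$, so
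$$\det(\partial t_i/\partial s_j)_{i,j\le d}=\delta\cdot\det(\partial t_i/\partial s_j)_{i,j<d}\in G_s.$$
This completes the induction.
\end{proof}

\section{The analytic and formal cases}\label{ansec}
From now on $k$ is a complete real-valued field, and affinoid means strictly affinoid. We assume that the valuation is non-trivial. (Otherwise a quasi-smooth affinoid algebra is a smooth algebra over $k=k^\circ$, and Theorem~\ref{main} is immediate.) We regard an affinoid space either as a Berkovich space or as an adic space. Quasi-\'etale and quasi-smooth in the first language correspond to \'etale and smooth in the second. The closed unit polydisc is denoted by $\B^n$.

\subsection{Semistable affinoid spaces}

\subsubsection{Definition}\label{sssec}
Let $l/k$ be finite. A formal $l^\circ$-scheme is \emph{strictly semistable} if it is Zariski-locally \'etale over formal schemes of the form
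$$\Spf\big(l^\circ\{\tau_0,\dots,\tau_n\}/(\tau_0\cdots\tau_m-\varpi)\big),\qquad 0\le m\le n,\quad 0\ne\varpi\in l^\circ.$$
We call an $l$-affinoid space \emph{semistable} if it is the generic fiber of an affine strictly semistable formal $l^\circ$-scheme $\Spf(B)$. The special fiber is reduced, so $B$ is the ring of all power-bounded functions \cite[\S6.4.3]{BGR}. In particular $B$ contains all idempotents, so open and closed subspaces of a semistable affinoid space are semistable. Semistability is also preserved by finite disjoint unions, products with $\B^n$ and finite extensions of $l$.

\begin{lem}\label{polytope}
Let $\Lambda\subseteq\R$ be a non-zero $\Q$-subspace. Let $Q\subset\R^d$ be a compact set defined by finitely many inequalities $\langle\nu_i,\rho\rangle\ge\lambda_i$ with $\nu_i\in\Z^d$ and $\lambda_i\in\Lambda$. Then $Q$ is a finite union of simplices
$$\Delta=q+\lambda\cdot\operatorname{conv}(0,v_1,\dots,v_m),$$
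where $q\in\Lambda^d$, $0<\lambda\in\Lambda$, $m\ge0$, and $v_1,\dots,v_m$ is part of a basis of $\Z^d$.
\end{lem}
\begin{proof}
By compactness, it suffices to show that each $p\in Q$ has a neighborhood in $Q$ which is such a union. Let $I$ index the inequalities that are equalities at $p$. The cone $\sigma=\{\rho:\langle\nu_i,\rho\rangle\ge0,\ i\in I\}$ is a finite union of cones, each spanned by a part $v_1,\dots,v_m$ of a basis of $\Z^d$: cut it by the coordinate hyperplanes and apply \cite[\S2.6]{Ful}. The union $S\subseteq\sigma$ of the corresponding simplices $\operatorname{conv}(0,v_1,\dots,v_m)$ contains all points of $\sigma$ of length less than some $\varepsilon>0$.

By Gaussian elimination, points of $\Lambda^d$ are dense in the affine subspace $\{\rho:\langle\nu_i,\rho\rangle=\lambda_i,\ i\in I\}$. Choose a small $0<\lambda\in\Lambda$, and then such a point $q$ at distance less than $\lambda\varepsilon$ from $p$. The inequalities outside $I$ hold near $p$, so $q+\lambda S\subseteq Q$ when $\lambda$ is small enough. Since $Q\subseteq q+\sigma$, the set $q+\lambda S$ contains all points of $Q$ at distance less than $\lambda\varepsilon$ from $q$. It is thus a neighborhood of $p$ in $Q$.
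\end{proof}

\subsection{Charts}
Let $C$ be a complete algebraically closed real-valued extension of $k$, and let $C^+$ be a valuation ring of $C$ with $k^\circ\subseteq C^+\subseteq C^\circ$. Note that $C^+$ contains the maximal ideal of $C^\circ$.

\begin{prop}\label{chart}
Assume that the residue field of $C^+$ is algebraic over $\widetilde k$. Let $t_1,\dots,t_d\in C^+$ be algebraically independent over $k$, let $L=k(t)^s\subset C$, and let $\Sigma\subset L\cap C^+$ be a finite set containing the $t_i$. Then there are a finite separable extension $l/k$ in $L$, an \'etale $l[t]$-algebra $D\subset L$ containing $\Sigma$, and an affinoid domain $V\subseteq(\Spec D)^\an$ such that:
\begin{itemize}
\item[(i)] the inclusion $D\subset C$ defines a $(C,C^+)$-point of $V$;
\item[(ii)] $|f|\le1$ on $V$ for all $f\in\Sigma$;
\item[(iii)] the Berkovich space $V$ is a finite union of semistable $l$-affinoid domains.
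\end{itemize}
\end{prop}
\begin{proof}
Give $L$ the valuation with ring $L\cap C^+$. We may assume that $0\notin\Sigma$. Theorem~\ref{monom} applies with $k_0=k^s$ and gives a basis $s$. Put $\delta=\det(\partial t_i/\partial s_j)$, and write each $f\in\Sigma\cup\{\delta\}$ as $\mu_fu_f$, as in the definition of $G_s$. Choose a system $P$ over $R_s$ with a simple zero $w$ whose coordinates include all the $u_f^{\pm1}$.

Choose a finite set $\Phi$ of $s$-monomials of value at most $1$ such that each coefficient of $P$ is a sum of elements of $\Phi$. Enlarge it to contain $\mu_f$ for $f\in\Sigma$, and all $cs_j^{\pm1}$ for some small $c\in k^\times$. On the analytic torus with coordinates $s$, the inequalities $|\mu|\le1$ for $\mu\in\Phi$ say that $-\log|s|$ lies in a compact polytope $Q\subset\R^d$. Cover $Q$ by simplices as in Lemma~\ref{polytope}, with $\Lambda=\log|(k^s)^\times|$. Let $l\subset k^s$ be a finite extension of $k$ that contains the coefficients of all the monomials chosen above, and such that $\log|l^\times|$ contains $\lambda$ and the coordinates of $q$ for each simplex.

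The scheme
$$Z=\Spec\big(l[s^{\pm1}][W,J_P^{-1}]/(P)\big)$$
is \'etale over the torus $\Spec l[s^{\pm1}]$, and its $L$-point $(s,w)$ lies over the generic point. So the connected component through this point is $\Spec D$, where $D=l[s^{\pm1},w,J_P(w)^{-1}]\subset L$. The ring $D$ contains $\Sigma$ and $\delta^{\pm1}$, hence it is \'etale over $l[t]$. Let $Z_0\subseteq Z^\an$ be the affinoid domain given by
$$|\mu|\le1\ \ (\mu\in\Phi),\qquad|W_i|\le1,\qquad|J_P|=1,$$
and let $V$ be its open and closed subspace $Z_0\cap(\Spec D)^\an$. Then (i) and (ii) hold by construction.

Let $\Delta=q+\lambda\operatorname{conv}(0,v_1,\dots,v_m)$ be one of the simplices. Complete the $v_j$ to a basis of $\Z^d$, with dual basis $\nu_1,\dots,\nu_d$. Choose $c_j,\varpi\in l$ with $\log|c_j|=\langle\nu_j,q\rangle$ and $-\log|\varpi|=\lambda$, and put $\tau_j=c_js^{\nu_j}$. The preimage of $\Delta$ in the torus is the generic fiber of $\Spf(B)$, where
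$$B=l^\circ\{\tau_0,\dots,\tau_m,\tau_{m+1}^{\pm1},\dots,\tau_d^{\pm1}\}/(\tau_0\cdots\tau_m-\varpi).$$
Since $\Delta\subseteq Q$, the elements of $\Phi$ are power-bounded there, so $P$ has coefficients in $B$. The part of $Z_0$ over $\Delta$ is then the generic fiber of $\Spf(B\{W,J_P^{-1}\}/(P))$, which is \'etale over $\Spf(B)$. So this part is semistable, and so is its intersection with $V$. This proves (iii).
\end{proof}

\subsection{Approximation}
Let $T=(T_1,\dots,T_n)$ and $Y=(Y_1,\dots,Y_r)$. Consider a system $g=(g_1,\dots,g_r)$ in $k^\circ\{T,Y\}$ and an element $\pi\in k$ with $0<|\pi|<1$ such that
\begin{equation}\label{jac}
\pi\in\big(g_1,\dots,g_r,\det(\partial g/\partial Y)\big)\,k^\circ\{T,Y\}.
\end{equation}
The algebra $\cA_g=k\{T,Y\}/(g)$ is \'etale over $k\{T\}$, and in particular reduced. We need the following standard form of Newton's method.

\begin{lem}\label{newton}
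(i) Let $\cB$ be a reduced $k$-affinoid algebra or a complete real-valued extension of $k$. If $(t,y)\in(\cB^\circ)^{n+r}$ and $g(t,y)\equiv0\bmod\pi^3\cB^\circ$, then there is a unique $y'\equiv y\bmod\pi^2\cB^\circ$ with $g(t,y')=0$.

(ii) There is a system of polynomials $g'$ satisfying \eqref{jac} such that $\cA_{g'}\simeq\cA_g$.
\end{lem}
\begin{proof}
(i) Let $G=(\partial g/\partial Y)(t,y)$. By \eqref{jac}, $\det G$ divides $\pi$ in $\cB^\circ$, so $H=\pi G^{-1}$ has entries in $\cB^\circ$. Write $g(t,y+\pi^2v)=g(t,y)+\pi^2Gv+\pi^4h(v)$ with $h\in\cB^\circ\{v\}^r$. This vanishes if and only if
$$v=-H\big(\pi^{-3}g(t,y)+\pi h(v)\big).$$
The right-hand side is a contraction of $(\cB^\circ)^r$, which is complete for the spectral norm.

(ii) Any system of polynomials $g'\equiv g\bmod\pi^3$ satisfies \eqref{jac}. By (i) there are $k\{T\}$-homomorphisms $\cA_g\to\cA_{g'}$ and $\cA_{g'}\to\cA_g$ that preserve $Y$ modulo $\pi^2$. They are mutually inverse by the uniqueness in (i).
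\end{proof}

\subsection{Altered local uniformization}

\begin{theor}\label{main}
Let $X$ be a compact quasi-smooth strictly $k$-analytic space. There are a finite Galois extension $l/k$, an $l$-affinoid space $X'=\mathcal M(\cA)$ with $\Spf(\cA^\circ)$ strictly semistable over $l^\circ$, and a surjective quasi-\'etale morphism $X'\to X\otimes_kl$.
\end{theor}
\begin{proof}
A smooth space is locally \'etale over some $\B^n$, and an affinoid space \'etale over $\B^n$ has an algebra of the form $k\{T,Y\}/(g_1,\dots,g_r)$ with $\det(\partial g/\partial Y)$ invertible \cite[Corollary~1.6.10, Proposition~1.7.1]{Hub}. After scaling $g$, condition \eqref{jac} holds for some $\pi$. By \S\ref{sssec} it suffices to treat each member of a finite affinoid covering of $X$. So we can assume that $X$ has algebra $\cA_g$, and by Lemma~\ref{newton}(ii) that $g$ consists of polynomials.

We claim that every point $x$ of the adic space $\Spa(\cA_g,\cA_g^\circ)$ lies in the image of an \'etale morphism $U\to X$, where $U$ is affinoid over a finite separable extension of $k$ and is, as a Berkovich space, a finite union of semistable affinoid domains. Recall that \'etale morphisms of adic spaces are open \cite[Proposition~1.7.8]{Hub}.

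Step 1. {\em Specializing the point.} Represent $x$ by a $(C,C^+)$-point with coordinates $(t,y)\in(C^+)^{n+r}$. Let $\widetilde t,\widetilde y$ be their images in the residue field of $C^+$. By the Nullstellensatz there is a $\widetilde k$-homomorphism $\widetilde k[\widetilde t,\widetilde y]\to\widetilde k^a$. By Chevalley's theorem it extends to a $\widetilde k^a$-valued place of that residue field. Replace $C^+$ by the preimage of the valuation ring of this place. This replaces $x$ by a specialization, which is harmless because open sets are stable under generization. Now the residue field of $C^+$ is algebraic over $\widetilde k$.

Step 2. {\em Proof of the claim.} Renumber so that $t_1,\dots,t_d$ is a transcendence basis of $k(t)/k$, and put $L=k(t_1,\dots,t_d)^s\subset C$. Since $g$ is polynomial and $\det(\partial g/\partial Y)(t,y)\ne0$, all coordinates of $(t,y)$ lie in $L^a$. As $L$ is dense in $L^a$, we can choose $(t',y')\in L^{n+r}$ congruent to $(t,y)$ modulo $\pi^3C^+$, with $t'_i=t_i$ for $i\le d$. Apply Proposition~\ref{chart} to
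$$\Sigma=\{t'_i,\ y'_j,\ \pi^{-3}g_j(t',y')\}_{i,j}\subset L\cap C^+.$$
Let $V$ be the resulting space and put $U=V\times\B^{n-d}$, with coordinates $z_{d+1},\dots,z_n$ on the second factor. Define $\theta\colon U\to\B^n$ by
$$\theta_i=t'_i\quad(i\le d),\qquad\theta_i=t'_i+\pi^3z_i\quad(i>d).$$
This morphism is \'etale because $t_1,\dots,t_d$ are \'etale coordinates on $V$. By Proposition~\ref{chart}(ii), $g(\theta,y')\equiv0\bmod\pi^3\mathcal O(U)^\circ$. So Lemma~\ref{newton}(i) gives $y''\equiv y'\bmod\pi^2\mathcal O(U)^\circ$ with $g(\theta,y'')=0$. The morphism $(\theta,y'')\colon U\to X$ is \'etale, since both spaces are \'etale over $\B^n$.

Let $u$ be the $(C,C^+)$-point of $U$ given by Proposition~\ref{chart}(i) and by $z_i=\pi^{-3}(t_i-t'_i)$. Then $\theta(u)=t$. Both $y''(u)$ and $y$ solve $g(t,Y)=0$ and are congruent to $y'$ modulo $\pi^2C^\circ$, so they are equal by Lemma~\ref{newton}(i). Thus $u$ maps to $x$.

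Step 3. {\em End of proof.} By quasi-compactness, finitely many of these morphisms $U_i\to X$ are jointly surjective on adic spaces. Passing to rank one generizations, we see that they are jointly surjective on Berkovich spaces. Replace each $U_i$ by its finitely many semistable pieces, so that $U_i$ is semistable over a finite separable extension $l_i/k$. Let $l/k$ be a finite Galois extension into which all the $l_i$ embed. Then
$$X'=\coprod_iU_i\otimes_kl=\coprod_i\ \coprod_{\sigma\colon l_i\to l}U_i\otimes_{l_i,\sigma}l$$
is a semistable $l$-affinoid space, and $X'\to X\otimes_kl$ is quasi-\'etale and surjective. By \S\ref{sssec}, its strictly semistable model is $\Spf(\mathcal O(X')^\circ)$.
\end{proof}

We also recover the rigid and formal versions \cite[Corollary~3.3.2, Theorem~3.3.1]{Tem17}.

\begin{cor}
(i) After a finite Galois extension of $k$, every smooth quasi-compact and quasi-separated rigid space has an \'etale covering by a semistable affinoid space.

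(ii) Let $\mathfrak X$ be a flat formal $k^\circ$-scheme of finite type with smooth generic fiber. There are a finite Galois extension $l/k$ and a morphism $\mathfrak X'\to\mathfrak X\otimes_{k^\circ}l^\circ$, inducing an \'etale covering of generic fibers, with $\mathfrak X'$ strictly semistable over $l^\circ$.
\end{cor}
\begin{proof}
Part (i) is Theorem~\ref{main} in the language of rigid spaces. In (ii) we may assume that $\mathfrak X=\Spf(A)$. Apply the theorem to its generic fiber. The resulting homomorphism $A\to\cA$ takes values in $\cA^\circ$, so we can take $\mathfrak X'=\Spf(\cA^\circ)$.
\end{proof}

\end{document}
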